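\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\arisom}{\stackrel{\sim}{\to}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Parametrizing quartic algebras via diagonal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Wood's theorem that pairs of ternary
quadratic forms parametrize quartic algebras with cubic resolvents over every
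scheme. The computation showing that a pair of forms has at most one quartic
algebra also reduces the existence of that algebra to the case of diagonal
forms. In that case the algebra is biquadratic, and the identity to be checked
is the factorization of a difference of two squares.
\end{abstract}

\section{Introduction}

\subsection{Definitions and main result}

Let $S$ be a scheme. A commutative $\OS$-algebra is \emph{cubic} or
\emph{quartic} if it is locally free of rank $3$ or $4$. A \emph{cubic
resolvent} of a quartic algebra $Q$ consists of a cubic algebra $C$, a
quadratic map $\phi\colon Q/\OS\to C/\OS$, and an isomorphism
$\delta\colon\wedge^3(Q/\OS)\arisom\wedge^2(C/\OS)$, subject to two conditions.
The first is that
\begin{equation}\label{E:res}
\delta(x\wedge y\wedge xy)=\phi(x)\wedge\phi(y)
\end{equation}
for all local sections $x,y$ of $Q$. The second is that the binary cubic form
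of $C$ is $\Det(\phi)$. These terms are recalled in Sections~\ref{S:cubic}
and~\ref{S:resolvent}.

A \emph{double ternary quadratic form} consists of locally free $\OS$-modules
$W$ and $U$ of ranks $3$ and $2$, a global section of $\Sym^2W\otimes U$, and a
trivialization of $\wedge^3W\otimes\wedge^2U$. We put $L=W^*$ and record these
data as $(L,U,\phi,\delta)$, where $\phi\colon L\to U$ is a quadratic map and
$\delta\colon\wedge^3L\arisom\wedge^2U$. Isomorphisms of forms, and of pairs
$(Q,C)$, are isomorphisms of the two modules, or of the two algebras, that
preserve $\phi$ and $\delta$.

We give a new proof of the following theorem.

\begin{theorem}[Wood {\cite[Theorem 1.1]{Wood}}]\label{T:main}
For every scheme $S$, the functor
\[
(Q,C,\phi,\delta)\longmapsto(Q/\OS,\,C/\OS,\,\phi,\,\delta)
\]
is an equivalence from the groupoid of quartic algebras with cubic resolvents
over $S$ to the groupoid of double ternary quadratic forms over $S$. These
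equivalences commute with base change, and so give an isomorphism of moduli
stacks.
\end{theorem}

\subsection{Background and previous work}

Delone and Faddeev \cite{DF} and Gan, Gross and Savin \cite{GGS} classified
cubic rings by binary cubic forms, and Deligne and Poonen did the same over any
base (see \cite{Poonen} and \cite[Section 2]{Wood}). Casnati and Ekedahl
\cite{CE} described Gorenstein covers of degree four by pencils of conics.
Bhargava \cite{Bhargava} introduced cubic resolvent rings, found the
identity~\eqref{E:res}, and parametrized quartic rings with resolvents over
$\Z$ by explicit multiplication tables.

It is easy to see that \eqref{E:res} allows at most one multiplication on $Q$.
The substance of Theorem~\ref{T:main} is that every form, however degenerate,
does come from an associative algebra. Deligne, in a letter described in
\cite{Wood}, constructed the algebra geometrically when the generic conic of
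the pencil is smooth, and showed that the construction extends. Wood
constructs it for all forms as the hypercohomology of a Koszul complex. She
then recovers Bhargava's table by a \v{C}ech computation and checks
\eqref{E:res} from the table. The proof closest to ours is that of O'Dorney
\cite[Theorem 8.3]{OD}, written over a Dedekind domain. He solves
\eqref{E:res} for the table and then verifies the associativity equations
using Pl\"ucker relations.

In this paper we observe that the general table need not be verified. The
uniqueness argument expresses its entries as integer polynomials in the
coefficients of the form. The existence of the algebra is therefore a set of
polynomial identities, and it is enough to produce an algebra, in any basis and
by any method, for each form in a nonempty open subset of $\RR^{12}$. The
spectral theorem reduces this to diagonal forms, where the algebra is a subring
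of a quotient of a polynomial ring and so is automatically associative. We use
no cohomology and no Pl\"ucker relations, and we never compute how the table
transforms under a change of basis. (We do not reprove Wood's geometric
description of $Q$, which is a separate result of \cite{Wood}.)

What is new is this way of deducing existence from uniqueness; the individual
ingredients are known. Proposition~\ref{P:cubic} is the usual Delone--Faddeev
computation. The formulas in Lemma~\ref{L:table} are Bhargava's
\cite[Section 3.2]{Bhargava}, and are also used in \cite{Wood} and \cite{OD}.
Proving an identity on a dense set is a standard device. Fisher and
Radi\v{c}evi\'c \cite{FR} establish formulas for the structure constants of
\'etale algebras by proving them equivariant and reducing to one standard
configuration of points, and our cyclic normalization of bases appears in their
paper. The algebra in Lemma~\ref{L:diagonal} is the classical one behind
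Euler's solution of the quartic; see \cite[Section 6.5]{ODrefl} for resolvent
maps in such Kummer-theoretic terms.

Sections~\ref{S:cubic} and~\ref{S:resolvent} treat cubic algebras and complete
the definition of a resolvent. Section~\ref{S:local} constructs the quartic
algebra when $L$ and $U$ are free, and Section~\ref{S:main} deduces
Theorem~\ref{T:main}.

\begin{notation}
Rings and algebras are commutative, associative and unital. For locally free
modules $L$ and $M$ of finite rank, a \emph{map of degree $k$} from $L$ to $M$
is a global section of $\Sym^kL^*\otimes M$. In bases, it is a tuple of
homogeneous polynomials of degree $k$.

If an algebra $E$ is locally free of rank $n\geq1$, then $1$ is nonzero in each
fiber and hence is locally part of a basis. Thus $E/\OS$ is locally free of
rank $n-1$, and wedging with $1$ identifies $\wedge^{n-1}(E/\OS)$ with
$\wedge^nE$. In particular, $\delta$ may also be read as an isomorphism
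$\wedge^4Q\arisom\wedge^3C$. We use the same letter for a section of $E$ and
its image in $E/\OS$.

An \emph{algebra on $L$} is such an algebra $E$ together with an isomorphism
$E/\OS\arisom L$. Isomorphisms of algebras on $L$ are required to induce the
identity on $L$.
\end{notation}

\section{Cubic algebras and binary cubic forms}\label{S:cubic}

The following lemma lets us work with free modules, both here and in the
quartic case.

\begin{lemma}\label{L:glue}
Consider a condition on algebras on $L$ that is local on $S$. Suppose that over
each member of a basis for the topology of $S$, an algebra satisfying the
condition exists and is unique up to unique isomorphism. Then the same holds
over $S$.
\end{lemma}

\begin{proof}
Given two such algebras over an open subset of $S$, the local isomorphisms
between them agree on overlaps by uniqueness, and so glue to a unique
isomorphism. In particular, the algebras that exist locally are uniquely
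isomorphic on overlaps. These isomorphisms satisfy the cocycle condition, again
by uniqueness, so the algebras glue.
\end{proof}

Let $U$ be locally free of rank $2$. A \emph{binary cubic form} on $U$ is a map
of degree $3$ from $U$ to $\wedge^2U$. The binary cubic form of an algebra $C$
on $U$ is $z\mapsto z\wedge z^2$, computed locally on an element $z$ with
indeterminate coordinates. It is well defined because adding a scalar $r$ to
$z$ changes $z^2$ by $2rz+r^2$. (The opposite sign convention would serve
equally well below.)

\begin{proposition}\label{P:cubic}
Every binary cubic form on $U$ is the form of an algebra on $U$, and this
algebra is unique up to unique isomorphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:glue} we may take $S=\Spec R$ and $U=R^2$. In any algebra on
$U$, the basis of $U$ has unique lifts $\omega,\theta$ with
$\omega\theta\in R$, and isomorphisms must preserve these lifts. Write
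\[
\omega\theta=l,\qquad \omega^2=m-b\omega+a\theta,\qquad
\theta^2=n-d\omega+c\theta .
\]
For $z=s\omega+t\theta$ we get
$z\wedge z^2=(as^3+bs^2t+cst^2+dt^3)\,\omega\wedge\theta$, so giving the form
is the same as giving $a,b,c,d$. A commutative unital product with this table
is associative exactly when multiplication by $\omega$ commutes with
multiplication by $\theta$, that is, when
\begin{align*}
\theta\cdot\omega^2-\omega\cdot\omega\theta&=(an-bl)-(l+ad)\omega+(m+ac)\theta,\\
\omega\cdot\theta^2-\theta\cdot\omega\theta&=(cl-dm)+(n+bd)\omega-(l+ad)\theta
\end{align*}
both vanish. This happens if and only if $l=-ad$, $m=-ac$ and $n=-bd$.
\end{proof}

\section{Cubic resolvents in coordinates}\label{S:resolvent}

Let $(L,U,\phi,\delta)$ be a double ternary quadratic form. We first define
$\Det(\phi)$. A ternary quadratic form $\sum_{i\leq j}a_{ij}x_ix_j$ has
half-discriminant
\[
4a_{11}a_{22}a_{33}+a_{12}a_{13}a_{23}-a_{11}a_{23}^2-a_{22}a_{13}^2-a_{33}a_{12}^2,
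\]
which is four times the determinant of its symmetric matrix. For a quadratic
map from $L$ to a line bundle $N$, this expression is a section of
$(\wedge^3L)^{\otimes-2}\otimes N^{\otimes3}$. When $N=\wedge^2U$, the
isomorphism $\delta$ identifies this bundle with $\wedge^2U$. Then
$\Det(\phi)$ is the binary cubic form on $U$ that sends $z$ to the
half-discriminant of $x\mapsto\phi(x)\wedge z$. We will use only that its
formation commutes with isomorphisms and base change.

Next we write \eqref{E:res} in coordinates. Suppose that $S=\Spec R$ and that
$L$ and $U$ are free. Choose bases $e_1,e_2,e_3$ and $u_1,u_2$, and rescale
$u_1$ so that $\delta(e_1\wedge e_2\wedge e_3)=u_1\wedge u_2$. Then $L=R^3$ and
$\phi=Au_1+Bu_2$ for ternary quadratic forms $A$ and $B$ over $R$, and
\eqref{E:res} reads
\begin{equation}\label{E:coord}
\det(x,y,xy)=A(x)B(y)-B(x)A(y).
\end{equation}

\begin{definition}
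An algebra $Q$ on $R^3$ \emph{belongs to} $(A,B)$ if \eqref{E:coord} holds for
all $x,y\in Q$.
\end{definition}

Neither side of \eqref{E:coord} changes when a scalar is added to $x$ or $y$.
Both sides are therefore polynomials in the coordinates $x_i,y_i$ of the images
of $x,y$ in $R^3$, homogeneous of degree $2$ in each set of variables. Over any
ring, the coefficients of a quadratic form are determined by its values at the
vectors $e_i$ and $e_i+e_j$. Applying this in $x$ and then in $y$, we see that
$Q$ belongs to $(A,B)$ if and only if \eqref{E:coord} holds as an identity of
polynomials. In particular, the condition is preserved by base change, and so
it is equivalent to \eqref{E:res} for all local sections.

\section{The local construction}\label{S:local}

In this section we show that exactly one algebra belongs to each pair $(A,B)$
of ternary quadratic forms over a ring $R$. Let $\Lambda$ be the polynomial
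ring over $\Z$ in twelve variables, one for each coefficient of $A$ and $B$.
For $P\in\Lambda$, we write $P(A,B)\in R$ for its value at these coefficients.

\subsection{The multiplication table}

Let $Q$ be an algebra on $R^3$. Any lifts $q_1,q_2,q_3$ of $e_1,e_2,e_3$ form,
together with $1$, a basis of $Q$. Write
\[
q_iq_j=m_{ij}^0+m_{ij}^1q_1+m_{ij}^2q_2+m_{ij}^3q_3 .
\]
Replacing each $q_i$ by $q_i+r_i$ adds $r_i$ to $m_{ij}^j$ for $j\neq i$. So
there is exactly one choice of lifts with $m_{12}^2=m_{23}^3=m_{31}^1=0$. We
call the resulting basis the \emph{normal basis} of $Q$.

\begin{lemma}\label{L:table}
There are polynomials $P_{ij}^k\in\Lambda$, for $1\leq i,j\leq3$ and
$0\leq k\leq3$, with the following property. Whenever an algebra belongs to a
pair $(A,B)$, over any ring, its normal basis has $m_{ij}^k=P_{ij}^k(A,B)$.
\end{lemma}

\begin{proof}
Take $x=\sum x_rq_r$ and $y=\sum y_rq_r$, so that the coefficient of $q_r$ in
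$xy$ is $z_r=\sum_{s,t}m_{st}^rx_sy_t$. For each cyclic permutation $(i,j,k)$
of $(1,2,3)$ we have
\begin{equation}\label{E:det}
\det(x,y,xy)=(x_iy_j-x_jy_i)z_k+(x_jy_k-x_ky_j)z_i+(x_ky_i-x_iy_k)z_j .
\end{equation}
Let $[\mu]$ be the coefficient of the monomial $\mu$ in $A(x)B(y)-B(x)A(y)$.
It is an integer polynomial in the coefficients of $A$ and $B$. Comparing
coefficients in \eqref{E:coord} gives
\begin{gather*}
m_{ij}^k=[x_i^2y_j^2],\qquad m_{ii}^k=[x_i^2y_iy_j],\qquad
m_{ii}^j=-[x_i^2y_iy_k],\\
m_{ik}^k-m_{ij}^j=[x_i^2y_jy_k],\qquad
m_{ii}^i-m_{ij}^j-m_{ik}^k=[x_ix_jy_iy_k].
\end{gather*}
In the normal basis $m_{ij}^j=0$. As $(i,j,k)$ runs over the three cyclic
permutations, these equations and commutativity therefore give every structure
constant with nonzero upper index as a fixed integer combination of the
$[\mu]$.

Now let $i$ and $j$ be arbitrary, and let $k\equiv i+1\pmod 3$. Since
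$k\neq i$, comparing the coefficients of $q_k$ in $(q_iq_j)q_k=q_i(q_jq_k)$
gives the remaining constants:
\[
m_{ij}^0=\sum_{r=1}^3\bigl(m_{jk}^rm_{ir}^k-m_{ij}^rm_{rk}^k\bigr).\qedhere
\]
\end{proof}

\subsection{Diagonal forms}

\begin{lemma}\label{L:diagonal}
If $A=\sum a_ix_i^2$ and $B=\sum b_ix_i^2$, then some algebra belongs to
$(A,B)$.
\end{lemma}

\begin{proof}
Let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$, and put
$\lambda_k=a_ib_j-a_jb_i$. The ring
\[
R[t_1,t_2,t_3]/(t_1^2-\lambda_1,\;t_2^2-\lambda_2,\;t_3^2-\lambda_3)
\]
is free over $R$ on the squarefree monomials. The elements $q_k=t_it_j$ satisfy
$q_iq_j=\lambda_kq_k$ and $q_k^2\in R$, so $1,q_1,q_2,q_3$ is a basis of a
subalgebra. We make it an algebra on $R^3$ by sending $q_k$ to $e_k$. Then
$z_k=\lambda_k(x_iy_j+x_jy_i)$ in \eqref{E:det}, and so
\[
\det(x,y,xy)=\sum_{(i,j,k)}\lambda_k\,(x_i^2y_j^2-x_j^2y_i^2)
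=A(x)B(y)-B(x)A(y).\qedhere
\]
\end{proof}

\subsection{Arbitrary forms}

\begin{proposition}\label{P:quartic}
For every ring $R$ and every pair $(A,B)$ over $R$, there is an algebra
belonging to $(A,B)$. As an algebra on $R^3$, it is unique up to unique
isomorphism.
\end{proposition}

\begin{proof}
An isomorphism between two such algebras must match their normal bases, and the
linear map that does so is an isomorphism by Lemma~\ref{L:table}. This proves
uniqueness.

For existence, give the free $R$-module on $1,q_1,q_2,q_3$ the bilinear product
with unit $1$ and structure constants $P_{ij}^k(A,B)$. This is an algebra
belonging to $(A,B)$ exactly when the following all vanish: the coordinates of
the elements $q_iq_j-q_jq_i$ and $(q_iq_j)q_k-q_i(q_jq_k)$, and the
coefficients of the difference of the two sides of \eqref{E:coord} at
$x=\sum x_rq_r$, $y=\sum y_rq_r$. These quantities are the values at $(A,B)$ of
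polynomials $F_1,\dots,F_N\in\Lambda$ that do not depend on $R$. It suffices to
show that each $F_\nu$ is the zero polynomial.

If any algebra at all belongs to a pair $(A,B)$, then by Lemma~\ref{L:table}
its multiplication is the one just written down, and so all $F_\nu(A,B)$
vanish. We apply this with $R=\RR$, with $A$ positive definite and $B$
arbitrary. By the spectral theorem there is a basis of $\RR^3$ in which both
$A$ and $B$ are diagonal. After rescaling one of its vectors, we may assume
that this basis has determinant $1$. Equation~\eqref{E:coord} reads the same in
any basis of determinant $1$, so Lemma~\ref{L:diagonal} provides an algebra
belonging to $(A,B)$.

Thus each $F_\nu$ vanishes at all real pairs with $A$ positive definite. These
pairs form a nonempty open subset of $\RR^{12}$, so $F_\nu=0$ in $\Lambda$.
\end{proof}

\begin{remark}
The real numbers serve only to show that certain integer polynomials are zero.
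Lemma~\ref{L:table} involves no division, so the conclusion holds in
characteristic $2$, over nonreduced rings, and for all degenerate pairs.
\end{remark}

\section{Proof of the main theorem}\label{S:main}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $(L,U,\phi,\delta)$ be a double ternary quadratic form over $S$. The affine
open sets on which $L$ and $U$ are free form a basis for the topology of $S$.
By Proposition~\ref{P:quartic} and Lemma~\ref{L:glue}, there is an algebra $Q$
on $L$ satisfying \eqref{E:res}. By Proposition~\ref{P:cubic}, there is an
algebra $C$ on $U$ with binary cubic form $\Det(\phi)$. Each is unique up to
unique isomorphism. By definition $(C,\phi,\delta)$ is a cubic resolvent of
$Q$, and the functor sends $(Q,C,\phi,\delta)$ to the given form. Hence the
functor is essentially surjective.

Now take two pairs $(Q,C)$ and $(Q',C')$ and an isomorphism between their
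forms, and use it to identify both forms with a single $(L,U,\phi,\delta)$.
Then $Q$ and $Q'$ are algebras on $L$ satisfying \eqref{E:res}, while $C$ and
$C'$ are algebras on $U$ with form $\Det(\phi)$. By the uniqueness above, the
given isomorphism lifts in exactly one way to algebra isomorphisms
$Q\arisom Q'$ and $C\arisom C'$. Hence the functor is fully faithful.

Finally, the formation of $Q/\OS$ and $C/\OS$ commutes with pullback, and the
functor leaves $\phi$ and $\delta$ unchanged. It therefore commutes with base
change and defines a morphism of stacks. This morphism is an equivalence over
every scheme $S$, and so is an isomorphism of stacks.
\end{proof}

\end{document}
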